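\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sVec}{\mathrm{sVec}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Converse to the Finite Group Reduction\\ of Cohomological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
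\maketitle

\begin{abstract}
We show that every partial CohFT is the invariant sector of a CohFT in a symmetric tensor category. It is the fixed sector of an ordinary CohFT with at most $k$ additional states if and only if the $(k+1)\times(k+1)$ minors of its defect in the gluing loops axiom vanish. A semisimple partial CohFT is contained in at most one CohFT, and is then necessarily its reduction by a finite group. We also show that the central invariants of the double ramification hierarchy are categorical dimensions divided by $24$. When they are nonzero, a single rank inequality forces the theory to be a finite group reduction.
\end{abstract}

\tableofcontents

\section{Introduction}
The Witten--Kontsevich theorem \cite{Kon,Wit} is the first case of a general passage from enumerative geometry to integrable systems. On the geometric side one starts with a \textit{cohomological field theory} (CohFT) \cite{KM}. This is a system of classes on the moduli spaces $\M_{g,n}$ which factorize at separating nodes (the gluing trees axiom) and at nonseparating nodes (the gluing loops axiom). On the integrable side one obtains the Dubrovin--Zhang (DZ) hierarchy \cite{DZ} and the double ramification (DR) hierarchy \cite{Bur}.

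Some basic hierarchies are missed by this construction. The central invariants \cite{DLZ1,LZ} of the hierarchy of a semisimple homogeneous CohFT all equal $\frac1{24}$, whereas those of the Drinfeld--Sokolov hierarchies of BCFG types are unequal \cite{DLZ2}. Liu, Ruan and Zhang \cite{LRZ} obtained the latter hierarchies from the sectors of the ADE theories that are fixed by finite groups. A fixed sector satisfies all the axioms except gluing loops, and they called any such system a \textit{partial CohFT}. Partial CohFTs have since become the standard input for both hierarchies \cite{BSS,BDGR,CMS}. Recently Liu, Zhang and Zhong \cite{LZZ} proved that every finite group reduction of a semisimple homogeneous CohFT retains the bihamiltonian structure and the tau structure.

In \cite{LRZ,LZZ} the ambient CohFT and the group are given in advance, but the definition of a partial CohFT mentions neither. This leaves three questions. Which partial CohFTs come from CohFTs? Is a symmetry the only reason for a sector of a CohFT to be a partial CohFT? How much of the ambient theory does the sector remember? In this paper we answer the first question in general, and the other two in the semisimple case.

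Let $\Lambda$ be a partial CohFT on a vector space $H$. For two marked points $p,q$, let $\delta_{pq}\Lambda$ be the difference between the two sides of the gluing axiom at $p,q$. We introduce the \textit{higher loop axioms}
\begin{equation*}
(L_k)\qquad \det\bigl(\delta_{p_iq_j}\bigr)_{0\leq i,j\leq k}\,\Lambda=0,
\end{equation*}
of which $(L_0)$ is the gluing loops axiom. We also introduce the \textit{gluing ranks} $\rho_n$, which count the terms needed to factorize $\Lambda$ across $n$ nodes. Precise definitions are in Section~\ref{sec:prelim}. The first main result collects Theorems~\ref{thm:universal}, \ref{thm:growth} and~\ref{thm:loop}. It assumes neither semisimplicity nor homogeneity.

\begin{thm}\label{thm:A}
Let $\Lambda$ be a partial CohFT on $H$.
\begin{enumerate}[label=$\arabic*.$]
\item $\Lambda$ is the invariant sector of a canonical CohFT in a rigid symmetric monoidal category.
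\item $\Lambda$ is the fixed sector of a finite-dimensional super CohFT under a supergroup if and only if $\rho_n$ grows at most exponentially.
\item $\Lambda$ is the fixed sector of a CohFT of rank at most $\dim H+k$ under a reductive group if and only if it satisfies $(L_k)$.
\end{enumerate}
\end{thm}

As in \cite{LZZ}, semisimple means semisimple at a generic point, so the origin may be a non-semisimple point. Let $B_n$ be the number of partitions of a set with $n$ elements. The second main result follows from Lemma~\ref{lem:central} and Theorems~\ref{thm:finite} and~\ref{thm:gap}.

\begin{thm}\label{thm:B}
Let $\Lambda$ be a semisimple partial CohFT.
\begin{enumerate}[label=$\arabic*.$]
\item Up to isomorphism, at most one CohFT restricts to $\Lambda$. If it exists, it is semisimple, it is homogeneous whenever $\Lambda$ is, and $\Lambda$ is its fixed sector under a finite group.
\item Suppose that $\Lambda$ is homogeneous with nonzero central invariants. Then either $\Lambda$ is a finite group reduction of a CohFT, or $\rho_n\geq B_n$ for all $n$. In the first case, the central invariants are $\frac1{24}$ times the sizes of the orbits of the group on the idempotents.
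\end{enumerate}
\end{thm}

Thus the construction of \cite{LRZ,LZZ} is the only way to obtain a semisimple partial CohFT by restricting a CohFT, and it loses no information. For example, each BCFG theory determines the ADE theory from which it was folded. The same argument shows that a CohFT which is semisimple at the origin is determined by its classes on the spaces $\M_g$ without marked points (Corollary~\ref{cor:vacuum}). This is the analogue for CohFTs of a proposal of Friedan and Shenker \cite{FS}; see \cite{CC} for vertex algebras.

Our strategy is to read the missing states off the boundary strata. We apply the universal construction of topological field theory to stable graphs decorated by homology classes, and then use Deligne's theorem on tensor categories \cite{Del}. This method is known in other settings. It was developed for two-dimensional topological theories by Khovanov, Ostrik and Kononov \cite{KOK}, and for general tensor structures by Meir \cite{Mei}. For graph parameters, the counterpart of the second part of Theorem~\ref{thm:A} is a recent theorem of Whistler \cite{Whi}, proved by the same route. Determinantal criteria for graph parameters appear in \cite{DGLRS}, and rank criteria for spin models in \cite{FLS,Sch}. The features specific to our setting are the following. The gluing trees axiom identifies $H$ with the invariants. The Euler field acts by deforming a fiber functor. The genus one part of the theory, taken at the generic point of the Frobenius manifold, forces finiteness and uniqueness at the origin.

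Our criteria use the classes on all of $\M_{g,n}$. An example in Section~\ref{sec:example} shows that the DR hierarchy alone cannot decide whether a partial CohFT is a reduction. We do not know whether the reduced tau function alone determines the ambient theory.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:universal} constructs the categorical ambient theory. Ambient theories of finite rank are treated in Section~\ref{sec:finite}, and the semisimple case in Section~\ref{sec:ss}. Section~\ref{sec:example} shows that the hypotheses are sharp and returns to the examples of \cite{LRZ,LZZ}.

\section{Preliminaries to partial CohFTs}\label{sec:prelim}
All homology and cohomology groups have complex coefficients, and repeated Greek indices are summed. We write $\pi$ for the map forgetting the last marked point, and $\xi_{tree}$, $\xi_{loop}$ for the gluing maps.

\subsection{Partial CohFTs and ambient theories}
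Let $H$ be a finite-dimensional vector space with a nondegenerate symmetric form $\eta$ and a basis $\{\phi_\alpha\}$. Consider linear maps
\begin{equation*}
\Lambda_{g,n}\colon H^{\otimes n}\rightarrow H^{\ev}(\M_{g,n}),\qquad 2g-2+n>0,
\end{equation*}
and the following conditions on them.
\begin{enumerate}[label=$(C\arabic*)$]
\item $\Lambda_{g,n}$ is $\mathfrak S_n$-equivariant.
\item $\Lambda_{g,n+1}(\ldots,\phi_1)=\pi^*\Lambda_{g,n}(\ldots)$ and $\Lambda_{0,3}(h,h',\phi_1)=\eta(h,h')$.
\item $\xi_{tree}^*\Lambda_{g,n}(\ldots)=\eta^{\alpha\beta}\Lambda_{g_1,n_1+1}(\ldots,\phi_\alpha)\otimes\Lambda_{g_2,n_2+1}(\phi_\beta,\ldots)$.
\item $\xi_{loop}^*\Lambda_{g,n}(\ldots)=\eta^{\alpha\beta}\Lambda_{g-1,n+2}(\ldots,\phi_\alpha,\phi_\beta)$.
\end{enumerate}
The system $\Lambda$ is a \textit{partial CohFT} if it satisfies $(C1)$--$(C3)$, and a \textit{CohFT} if it also satisfies $(C4)$. We treat homogeneity as an additional property. For $d\in\C$ and $r\in H$ put
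\begin{equation}\label{eq:euler}
(\mathsf E\Lambda)_{g,n}(\ldots)=\pi_*\Lambda_{g,n+1}(\ldots,r)+\Bigl(\deg-\frac d2(2g-2+n)\Bigr)\Lambda_{g,n}(\ldots),
\end{equation}
where $\deg$ is half the cohomological degree. For $\mu\in\End H$ put $(\mu\cdot\Lambda)(h_1,\ldots,h_n)=\sum_i\Lambda(\ldots,\mu h_i,\ldots)$. We call $\Lambda$ \textit{homogeneous} if $\mathsf E\Lambda=\mu\cdot\Lambda$ for some $d,r$ and some skew-adjoint $\mu$ with $\mu\phi_1=-\frac d2\phi_1$. As in \cite{CMS}, we allow $\mu$ to be non-diagonalizable. In the notation of \cite{LZZ}, $\mu\phi_\alpha=(|\phi_\alpha|-\frac d2)\phi_\alpha$.

Let $\sVec$ be the category of finite-dimensional super vector spaces. The conditions $(C1)$--$(C4)$ make sense in any $\C$-linear symmetric monoidal category containing $\sVec$. The data are then a symmetrically self-dual object $V$, a morphism $\phi_1\colon\mathbf 1\to V$, and morphisms $V^{\otimes n}\to H^*(\M_{g,n})$. A CohFT in $\sVec$ is called a \textit{super CohFT}.

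\begin{defn}
An ambient $($super$)$ CohFT for $\Lambda$ is a $($super$)$ CohFT $(V,\Omega)$ with an isometric embedding $H\subset V$ preserving $\phi_1$, such that $\Omega$ restricts to $\Lambda$. If a $($super$)$group $G$ of automorphisms of $(V,\eta,\Omega)$ satisfies $V^G=H$, we call $\Lambda$ the fixed sector, or the reduction, of $\Omega$ under $G$.
\end{defn}

We write $\Aut(\Omega/H)$ for the group of automorphisms fixing $H$ pointwise. Let $N\in\C$ be the degree zero part of $\Lambda_{1,1}(\phi_1)$. By $(C2)$ and $(C4)$, every ambient theory has (super)dimension $N$.

\subsection{The higher loop axioms}
Extend $\Lambda$ to moduli spaces of disconnected stable curves by external products. On such a space, choose distinct marked points $p_0,q_0,\ldots,p_k,q_k$, and insert vectors of $H$ at all other marked points. For $I\subset\{0,\ldots,k\}$, let $\xi_I$ be the map gluing $p_i$ to $q_i$ for all $i\in I$. Define
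\begin{equation*}
\delta_{p_0q_0}\cdots\delta_{p_kq_k}\Lambda=\sum_{I}(-1)^{k+1-|I|}\,\xi_I^*\Lambda(\ldots),
\end{equation*}
where $\eta^{\alpha\beta}\phi_\alpha\otimes\phi_\beta$ is inserted at $(p_i,q_i)$ for each $i\notin I$.

\begin{defn}
The partial CohFT $\Lambda$ satisfies $(L_k)$ if, for all such choices,
\begin{equation*}
\sum_{\sigma\in\mathfrak S_{k+1}}\mathrm{sgn}(\sigma)\,\delta_{p_0q_{\sigma(0)}}\cdots\delta_{p_kq_{\sigma(k)}}\Lambda=0.
\end{equation*}
\end{defn}
For $k=0$, this is $(C4)$ if $p_0,q_0$ lie on the same connected component, and $(C3)$ otherwise.

\subsection{Diagrams and gluing ranks}
A \textit{vertex} is a triple $(g,m,a)$ with $a\in H_*(\M_{g,m})$. It has $m$ numbered half-edges, and its parity is that of $a$. A \textit{label} is a vector $h\in H$ with one half-edge. A \textit{diagram with $n$ ends} consists of a finite ordered set of vertices, finitely many labels, $n$ numbered ends, and a perfect matching of all half-edges and ends by edges. It may also contain circles. Let $\E_n$ be the super vector space spanned by these diagrams. They are multilinear in the decorations $a$ and $h$, and reordering vertices produces the Koszul sign.

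The \textit{value} of a diagram without ends is the product of the values of its connected components. A circle has value $N$, and an edge between labels $h,h'$ has value $\eta(h,h')$. Any other component is a stable graph. If it has gluing map $\xi$, vertex classes $a_1,\ldots,a_s$ and labels $h_1,\ldots,h_m$, its value is
\begin{equation*}
\bigl\langle\Lambda_{g,m}(h_1,\ldots,h_m),\ \xi_*(a_1\times\cdots\times a_s)\bigr\rangle .
\end{equation*}
Components of odd total parity have value zero, so this is compatible with the sign rule. For $x,y\in\E_n$, let $(x,y)$ be the value of the diagram obtained by joining their corresponding ends. This is an even supersymmetric bilinear form.

\begin{defn}
Let $\A_n$ be the quotient of $\E_n$ by the kernel of this form. The $n$-th gluing rank of $\Lambda$ is $\rho_n=\dim\A_n\in\mathbb Z_{\geq0}\cup\{\infty\}$.
\end{defn}

Suppose that $(V,\Omega)$ is an ambient (super) CohFT. A vertex defines the tensor $\langle\Omega_{g,m},a\rangle$. Contracting along edges with $\eta$, we attach a tensor $\Omega(x)\in V^{\otimes n}$ to each $x\in\E_n$. The axioms $(C3)$ and $(C4)$ for $\Omega$ give
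\begin{equation}\label{eq:pairing}
(x,y)=\eta\bigl(\Omega(x),\Omega(y)\bigr).
\end{equation}
Hence, with $T_n=\Omega(\E_n)\subset V^{\otimes n}$,
\begin{equation}\label{eq:T}
\A_n\cong T_n/(T_n\cap T_n^\perp).
\end{equation}
We call the ambient theory \textit{nondegenerate} if $T_n\cap T_n^\perp=0$ for all $n$.

\section{The universal ambient theory}\label{sec:universal}
Fix a partial CohFT $\Lambda$ on $H$.

\begin{lem}\label{lem:relations}
The following relations hold in the spaces $\A_n$.
\begin{enumerate}[label=$\arabic*.$]
\item Permuting the half-edges of a vertex is the same as applying the permutation to its class.
\item An edge between two vertices, or from a vertex to itself, can be contracted, pushing the classes forward by $\xi_{tree}$ or $\xi_{loop}$.
\item If $2g-2+m>0$, the vertex $(g,m+1,a)$ with its last half-edge joined to the label $\phi_1$ equals $(g,m,\pi_*a)$.
\item The vertex $(0,3,[\mathrm{pt}])$ with one half-edge joined to $\phi_1$ equals a plain edge.
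\end{enumerate}
Moreover, $\A_0=\C$, and labels define an isometry of $H$ onto $\A_1$.
\end{lem}

\begin{proof}
We complete the two sides of a relation to diagrams without ends in the same way, and compare values. The first relation follows from $(C1)$. The second holds because a composition of gluing maps is a gluing map; it does not use $(C4)$. For the third, let $\xi'$ and $\xi$ be the gluing maps of the components with and without the label $\phi_1$. Then $\pi\circ\xi'=\xi\circ(\pi\times\mathrm{id})$, and we apply $(C2)$.

The same argument proves the fourth relation if the component contains another vertex. If it does not, the two remaining half-edges are joined to labels or to each other. These cases follow from the second half of $(C2)$ and from the definition of $N$.

Values are multiplicative, so $\A_0=\C$. For $x\in\E_1$, define $\bar x\in H$ by $\eta(\bar x,h)=(x,h)$. Joining the ends of $x,y\in\E_1$ creates a separating edge. Therefore $(C3)$ gives $(x,y)=\eta(\bar x,\bar y)=(\bar x,y)$, so $x=\bar x$ in $\A_1$. The map $H\to\A_1$ is injective since $\eta$ is nondegenerate.
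\end{proof}

Consider the category with objects $\bV^{\otimes n}\otimes S$, where $n\geq0$ and $S\in\sVec$, and with morphisms
\begin{equation*}
\Hom(\bV^{\otimes m}\otimes S,\bV^{\otimes n}\otimes S')=\bigl(\A_{m+n}\otimes\Hom_\C(S,S')\bigr)^{\ev}.
\end{equation*}
Composition joins ends, and the tensor product is disjoint union. These operations descend from $\E_n$ to $\A_n$, because the value of a diagram containing $x$ is the pairing of $x$ with the rest of the diagram. Diagrams made of plain edges provide a symmetry and a symmetric self-duality of $\bV$.

Let $\cC$ be obtained by adjoining direct sums and direct summands. It is a rigid symmetric monoidal category containing $\sVec$, and $\End(\mathbf 1)=\C$. By the definition of $\A_n$, the pairings
\begin{equation}\label{eq:trace}
\Hom(X,Y)\times\Hom(Y,X)\rightarrow\C,\qquad (f,f')\mapsto\tr(f'f)
\end{equation}
are nondegenerate.

\begin{thm}\label{thm:universal}
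There is a CohFT $(\bV,\boldsymbol\Omega)$ in $\cC$ and an orthogonal decomposition $\bV=H\oplus\bW$, such that $\boldsymbol\Omega$ restricts to $\Lambda$ on $H$ and $\Hom(S,\bW)=0$ for all $S\in\sVec$. The axiom $(L_k)$ holds if and only if $\bigwedge^{k+1}\bW=0$.
\end{thm}

\begin{proof}
Single vertices define an even linear map $H_*(\M_{g,n})\to\A_n$, that is, a morphism $\boldsymbol\Omega_{g,n}\colon\bV^{\otimes n}\to H^*(\M_{g,n})$. The four relations of Lemma~\ref{lem:relations} are the axioms $(C1)$--$(C4)$ for $\boldsymbol\Omega$, evaluated on homology classes.

Labels give an isometric embedding $H\to\bV$, along which $\boldsymbol\Omega$ restricts to $\Lambda$. Its complement $\bW$ is the image of the idempotent
\begin{equation*}
\delta=(\text{plain edge})-\eta^{\alpha\beta}\phi_\alpha\otimes\phi_\beta\in\A_2 .
\end{equation*}
The equality $\A_1=H$ says that $\Hom(S,\bW)=0$.

The object $\bigwedge^{k+1}\bW$ vanishes exactly when the antisymmetrization of $\delta^{\otimes(k+1)}$ pairs to zero with all of $\A_{2k+2}$. By the second and fourth relations, $\A_{2k+2}$ is spanned by disjoint unions of vertices whose half-edges are joined to labels or ends. Pairing with these diagrams gives $(L_k)$, by the K\"unneth formula.
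\end{proof}

\section{Ambient theories of finite rank}\label{sec:finite}
\subsection{The growth criterion}
We need the following theorem of Deligne.

\begin{thm}[\cite{Del}, Proposition 0.5 and Theorem 0.6]\label{thm:deligne}
Let $\mathcal T$ be a finitely tensor-generated, abelian, rigid, symmetric monoidal $\C$-linear category with $\End(\mathbf 1)=\C$. Suppose that for each object $X$ the length of $X^{\otimes n}$ grows at most exponentially. Then there are an affine supergroup $\widetilde G$ and an element $z\in\widetilde G(\C)$, with $z^2=1$ and inducing the parity automorphism of $\widetilde G$, such that $\mathcal T$ is equivalent to the category of finite-dimensional representations of $\widetilde G$ on which $z$ acts by parity.
\end{thm}

\begin{thm}\label{thm:growth}
The following are equivalent.
\begin{enumerate}[label=$(\alph*)$]
\item There is a constant $C$ such that $\rho_n\leq C^n$ for all $n$.
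\item $\Lambda$ has an ambient super CohFT.
\item $\Lambda$ is the fixed sector of a super CohFT under an affine supergroup.
\end{enumerate}
When they hold, $\cC$ is a semisimple abelian category.
\end{thm}

\begin{proof}
Clearly $(c)$ implies $(b)$, and $(b)$ implies $(a)$ by \eqref{eq:T}. Assume $(a)$. Then $\dim\End(X^{\otimes n})$ grows at most exponentially for every $X\in\cC$.

We first show that nilpotent endomorphisms have trace zero, by the argument of \cite{EP}. Suppose that $f\in\End X$ is a counterexample. After replacing $f$ by its highest power with nonzero trace, we have $\tr f^j=0$ for $j\geq2$. For $\sigma\in\mathfrak S_n$, the trace of $\sigma\circ f^{\otimes n}$ is the product of $\tr f^{|c|}$ over the cycles $c$ of $\sigma$. It is therefore nonzero exactly for $\sigma=1$. So the $n!$ permutations are linearly independent in $\End(X^{\otimes n})$ for every $n$, a contradiction.

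The Jacobson radical of $\End X$ consequently lies in the kernel of \eqref{eq:trace}, and is zero. An additive, idempotent complete category with finite-dimensional semisimple endomorphism algebras is semisimple abelian (\cite{Jan}, Lemma 2). The length of $X^{\otimes n}$ is at most $\dim\End(X^{\otimes n})$, so Theorem~\ref{thm:deligne} applies to $\cC$.

The odd line in $\sVec\subset\cC$ defines a character $\widetilde G\to\{\pm1\}$ sending $z$ to $-1$. Let $G$ be its kernel. Then $\widetilde G=G\rtimes\langle z\rangle$, so $\cC$ is the category of all finite-dimensional representations of $G$, and $\sVec$ consists of the trivial ones. The forgetful functor $\omega$ sends $(\bV,\boldsymbol\Omega)$ to a super CohFT $(V,\Omega)$. By Theorem~\ref{thm:universal}, $\Omega$ restricts to $\Lambda$ and $V^G=H$.
\end{proof}

\subsection{The determinantal criterion}
Let $\cC^{\ev}\subset\cC$ be the full subcategory of summands of sums of the objects $\bV^{\otimes n}$. We use two standard facts (\cite{DM}, Theorem 2.11, Proposition 2.23 and Theorem 3.2). First, a finitely tensor-generated semisimple Tannakian category with a fiber functor $\omega$ is the representation category of the reductive group $G=\Aut^\otimes(\omega)$. Second, if $\omega'$ is a fiber functor over a $\C$-algebra $R$, the tensor isomorphisms $\omega\otimes R\to\omega'$ form a $G$-torsor over $R$.

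\begin{thm}\label{thm:loop}
For $k\geq0$, the following are equivalent.
\begin{enumerate}[label=$(\alph*)$]
\item $\Lambda$ satisfies $(L_k)$.
\item $\Lambda$ has an ambient CohFT of rank at most $\dim H+k$.
\item $\Lambda$ is the fixed sector of a CohFT of rank at most $\dim H+k$ under a reductive group.
\end{enumerate}
When they hold, $\Lambda$ has a nondegenerate ambient CohFT $(V,\Omega)$, unique up to an isomorphism which is the identity on $H$. The group $G=\Aut(\Omega/H)$ is reductive, and $\A_n\cong T_n=(V^{\otimes n})^G$.
\end{thm}

\begin{proof}
Clearly $(c)$ implies $(b)$. Under $(b)$, the tensor $\Omega(\delta)$ is the projection onto $H^\perp$, and $\bigwedge^{k+1}H^\perp=0$. So $(a)$ follows from \eqref{eq:pairing}.

Assume $(a)$ and put $D=\dim H+k$. From $\bV=H\oplus\bW$ and $\bigwedge^{k+1}\bW=0$ we get $\bigwedge^{D+1}\bV=0$. By Schur--Weyl duality, for $m>D$ the kernel of $\C[\mathfrak S_m]\to\End((\C^D)^{\otimes m})$ is the ideal generated by the antisymmetrizer of $D+1$ letters. This kernel therefore annihilates $\bV^{\otimes m}$. In particular,
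\begin{equation*}
\textstyle\bigwedge^M(\bV^{\otimes n})=0,\qquad M=D^n+1 .
\end{equation*}
Pair $x_1\otimes\cdots\otimes x_M$ with $y_1\otimes\cdots\otimes y_M$, where $x_i,y_i\in\A_n$, through this vanishing antisymmetrizer. If all $x_i$ equal an odd element $x$ and all $y_i$ equal an odd element $y$, we obtain $M!\,(x,y)^M=0$. Hence $\A_n$ has no odd part. For even elements we obtain $\det\bigl((x_i,y_j)\bigr)=0$. Hence $\rho_n\leq D^n$.

Let $\omega$ and $(V,\Omega)$ be as in the proof of Theorem~\ref{thm:growth}. Since $\bigwedge^{D+1}V=0$, the space $V$ is purely even and of dimension at most $D$. Thus $\Omega$ is an ordinary CohFT, and $\omega$ is a fiber functor on $\cC^{\ev}$. A tensor automorphism of $\omega$ is an automorphism of $V$ fixing the tensors of all diagrams, that is, an element of $G=\Aut(\Omega/H)$. So $G$ is reductive and $\A_n\cong T_n=(V^{\otimes n})^G$. This proves $(c)$, and shows that $\Omega$ is nondegenerate.

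By \eqref{eq:T}, any other nondegenerate ambient CohFT defines a faithful tensor functor from $\cC^{\ev}$ to vector spaces. It is exact because $\cC^{\ev}$ is semisimple. Every $G$-torsor over $\C$ is trivial, so this functor is isomorphic to $\omega$. The isomorphism respects edges, vertices and labels, which is the required uniqueness.
\end{proof}

\subsection{Homogeneity of the ambient theory}

\begin{lem}\label{lem:homogeneous}
Suppose that $\Lambda$ satisfies some $(L_k)$ and is homogeneous with data $d,r,\mu$. Then its nondegenerate ambient CohFT is homogeneous with data $d,r,\widetilde\mu$, where $\widetilde\mu$ extends $\mu$ and commutes with $G$.
\end{lem}

\begin{proof}
Work over $R=\C[s]/(s^2)$ and put $\Omega^s=\Omega+s\,\mathsf E\Omega$. This system satisfies $(C1)$, $(C3)$ and $(C4)$. Indeed, the first term of \eqref{eq:euler} is an infinitesimal shift of a CohFT (see e.g.\ \cite{PPZ}), while $\deg$ and $2g-2+n$ are additive under gluing. Embed $H$ isometrically in $V\otimes R$ by $h\mapsto h-s\mu h$. The restriction of $\Omega^s$ along this embedding is $\Lambda+s(\mathsf E\Lambda-\mu\cdot\Lambda)=\Lambda$.

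Each $x\in\E_n$ thus defines a tensor $\Omega^s(x)=\Omega(x)+s\,\dot\Omega(x)$, and \eqref{eq:pairing} holds for $\Omega^s$. The tensor $\dot\Omega(x)$ is $G$-invariant, so it lies in $T_n$. If $x$ vanishes in $\A_n$, then $\Omega(x)=0$, and \eqref{eq:pairing} gives $\dot\Omega(x)\in T_n\cap T_n^\perp=0$. Hence $\Omega^s$ defines a fiber functor $\omega^s$ over $R$ which reduces to $\omega$ modulo $s$.

Since $G$ is smooth, the identity of $\omega$ lifts to a tensor isomorphism $\omega\otimes R\to\omega^s$. Write its value on $V\otimes R$ as $1-s\widetilde\mu$. Compatibility with edges says that $\widetilde\mu$ is skew-adjoint. Compatibility with labels and vertices says that $\widetilde\mu|_H=\mu$ and $\mathsf E\Omega=\widetilde\mu\cdot\Omega$. The operators with these three properties form a $G$-stable affine subspace of $\End V$. It contains a fixed point because $G$ is reductive.
\end{proof}

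\section{Semisimple theories and their hierarchies}\label{sec:ss}
\subsection{The handle element and the central invariants}
Let $t=t^\alpha\phi_\alpha$ be a formal point of $H$, and let $K$ be an algebraic closure of the fraction field of $\C[[t]]$. The quantum product on $H_K=H\otimes K$ is defined by
\begin{equation}\label{eq:product}
\eta(h_1*h_2,h_3)=\sum_{m\geq0}\frac1{m!}\int_{\M_{0,3+m}}\Lambda_{0,3+m}(h_1,h_2,h_3,t,\ldots,t).
\end{equation}
We call $\Lambda$ \textit{semisimple} if $H_K$ has no nonzero nilpotents. No convergence is required.

Put $A_n=\A_n^{\ev}[[t]]\otimes_{\C[[t]]}K$. These are the morphism spaces of a $K$-linear symmetric monoidal category with objects $\bV^{\otimes n}$. The map $\A_n^{\ev}\to A_n$ is injective, and $\dim_KA_n\leq\rho_n$ when $\rho_n$ is finite.

Formula \eqref{eq:product}, with $\boldsymbol\Omega$ in place of $\Lambda$, makes $\bV$ a commutative Frobenius algebra in this category. Associativity follows from the second relation of Lemma~\ref{lem:relations} and the equivalence of the boundary points of $\M_{0,4}$, pulled back to $\M_{0,4+m}$. The third and fourth relations show that $\phi_1$ is the unit. In particular, each $A_n=\Hom(\mathbf 1,\bV^{\otimes n})$ is a commutative $K$-algebra, and $A_1=H_K$.

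Let $\eta^{-1}\in A_2$ be the plain edge. Multiplying its two factors gives the \textit{handle element} $\be\in H_K$. Since $\lambda_1=\frac1{24}(\xi_{loop})_*1$ in genus one,
\begin{equation}\label{eq:handle}
\eta(\be,h)=\tr_{\bV}(h*)=24\sum_{m\geq0}\frac1{m!}\int_{\M_{1,1+m}}\lambda_1\,\Lambda_{1,1+m}(h,t,\ldots,t).
\end{equation}
If $\Lambda$ is semisimple, with primitive idempotents $e_i\in H_K$, we put $m_i=\eta(\be,e_i)$. This is the categorical dimension of the summand $e_i*\bV$. We have $\be=\sum_im_ie_i/\eta(e_i,e_i)$, so $\be$ is invertible exactly when all $m_i$ are nonzero.

For homogeneous $\Lambda$, let $\mathscr P_1=\eta^{-1}\partial$ and $\mathscr P_2$ be the operators attached to the DR hierarchy in \cite{BRS}. Let $Q$ be the coefficient of $\varepsilon^2\partial^3$ in $\mathscr P_2$. By the \textit{central invariants} of a semisimple homogeneous $\Lambda$ we mean
\begin{equation*}
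c_i=\frac{Q^{ii}}{3(f^i)^2},\qquad f^i=\eta(e_i,e_i)^{-1},
\end{equation*}
with components taken in the frame $\{e_i\}$. This is the formula of \cite{DLZ1} for the pair $(\mathscr P_1,\mathscr P_2)$.

\begin{lem}\label{lem:central}
We have $c_i=m_i/24$.
\end{lem}

\begin{proof}
We adapt the computation for CohFTs in \cite{BDGR,BRS}. On curves of compact type, $\DR_1(a_1,\ldots,a_n)$ is a quadratic form on the hyperplane $\sum a_j=0$ \cite{Hai}. Its value at $a_j=1$, $a_l=-1$, with the other entries zero, is the divisor $D_{jl}$ of curves on which $j$ and $l$ lie on a common rational tail. Hence
\begin{equation*}
\lambda_1\DR_1(a_1,\ldots,a_n)=-\sum_{j<l}a_ja_l\,\lambda_1D_{jl}.
\end{equation*}
By $(C3)$ and \eqref{eq:handle}, the genus one term of the DR potential $\overline g$ is
\begin{equation*}
-\frac{\varepsilon^2}{48}\int b(\partial u,\partial u),\qquad b(x,y)=\eta(\be,x*y)\big|_{t=u}.
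\end{equation*}
The formula for $\mathscr P_2$ then gives
\begin{equation*}
24\,Q^{\alpha\beta}=3b^{\alpha\beta}-\mu^\alpha_\nu b^{\nu\beta}-\mu^\beta_\nu b^{\alpha\nu},
\end{equation*}
with indices raised by $\eta$. In the orthogonal frame $\{e_i\}$, the tensor $b$ is diagonal with $b^{ii}=m_i(f^i)^2$, and the skew-adjoint operator $\mu$ has zero diagonal. So $Q^{ii}=m_i(f^i)^2/8$.
\end{proof}

\subsection{Uniqueness of the ambient theory and finiteness of the group}
In the next theorem no symmetry is assumed. For an ambient CohFT $(V,\Omega)$, we give $V_K$ the product \eqref{eq:product} of $\Omega$ at the same formal point $t$ of $H$.

\begin{thm}\label{thm:finite}
Let $\Lambda$ be semisimple, let $(V,\Omega)$ be any ambient CohFT, and let $G=\Aut(\Omega/H)$.
\begin{enumerate}[label=$\arabic*.$]
\item The algebra $V_K$ is semisimple and $\Omega$ is nondegenerate. In particular, $\Omega$ is the only ambient CohFT of $\Lambda$ up to isomorphism.
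\item The group $G$ is finite and $H=V^G$. The numbers $m_i$ are the sizes of the orbits of $G$ on the primitive idempotents of $V_K$, and $\rho_n$ is the number of its orbits on $n$-tuples of them.
\item If $\Lambda$ is homogeneous, there is a unique extension $\widetilde\mu$ of $\mu$ making $\Omega$ homogeneous with the same $d,r$, and it commutes with $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Each Taylor coefficient of the product is the tensor of a diagram. Hence $T_n\otimes K$ is a subalgebra of $V_K^{\otimes n}$. The handle element $\be'$ of $V_K$ lies in $B=T_1\otimes K$, and it satisfies $\eta(\be',x)=\tr_{V_K}(x*)$.

Let $I$ be the kernel of $\eta$ on $B$. It is an ideal, and $B/I\cong H_K$ as algebras by \eqref{eq:T} and Lemma~\ref{lem:relations}. For $x\in I$ and $j\geq1$, we have $\tr(x^j*)=\eta(\be',x^j)=0$. So $I$ consists of nilpotents, and each $e_i$ lifts to a nonzero idempotent $\widetilde e_i\in B$. The number $\eta(\be',\widetilde e_i)$ is the rank of $\widetilde e_i*$, and is therefore nonzero. Thus $\be'$ is invertible modulo $I$, and hence invertible. It follows, as in \cite{Abr}, that the trace form
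\begin{equation*}
\tr(x*y*)=\eta(x,\be'*y)
\end{equation*}
of $V_K$ is nondegenerate. So $V_K\cong K^N$.

Now $T_n\otimes K$ is a subalgebra of $K^{N^n}$. It is therefore spanned by orthogonal idempotents, whose traces on $K^{N^n}$ are positive integers. So the form $\eta(x,(\be')^{\otimes n}*y)$ is nondegenerate on $T_n\otimes K$. Since $(\be')^{\otimes n}$ belongs to this subalgebra, $\eta$ is nondegenerate on $T_n$. Theorem~\ref{thm:loop} gives the uniqueness of $\Omega$ and the equalities $\A_n=(V^{\otimes n})^G$. In particular $H=V^G$.

The group $G$ fixes $t$, so it acts faithfully on $V_K\cong K^N$ by algebra automorphisms. Hence $G\subset\mathfrak S_N$, and $V_K$ is a permutation representation. The $e_i$ are the sums over the orbits. This proves the second assertion.

The existence of an equivariant $\widetilde\mu$ is Lemma~\ref{lem:homogeneous}. The difference of two extensions is skew-adjoint and annihilates both $H$ and $\Omega$. It lies in the Lie algebra of $G$, which is zero.
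\end{proof}

\begin{cor}\label{cor:vacuum}
Let $\Omega,\Omega'$ be CohFTs whose quantum products at the origin are semisimple. If $\Omega_{g,0}=\Omega'_{g,0}$ in $H^*(\M_g)$ for all $g\geq2$, then $\Omega$ and $\Omega'$ are isomorphic.
\end{cor}

\begin{proof}
The degree zero part of $\Omega_{g,0}$ is the sum of the $(g-1)$-th powers of the eigenvalues of the handle element at the origin. These eigenvalues are nonzero, so the two theories have the same rank $N$.

Repeat the construction of $\cC^{\ev}$ using diagrams with even vertices and no labels. A connected stable graph without legs has genus at least two. So both theories assign the same values to diagrams without ends, and they define the same category. Its morphism spaces grow at most exponentially, so it is semisimple by the proof of Theorem~\ref{thm:growth}.

For either theory, $T_n$ is a subalgebra of $\C^{N^n}$ containing the $n$-th tensor power of the handle element. By the proof of Theorem~\ref{thm:finite}, both theories are nondegenerate and thus define fiber functors. An isomorphism of these functors identifies the metrics and all the classes, and therefore also the units.
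\end{proof}

\subsection{A gap in the gluing ranks}
The next theorem produces an ambient CohFT from one inequality. It does not assume that the other gluing ranks are finite.

\begin{thm}\label{thm:gap}
Let $\Lambda$ be a partial CohFT whose handle element is invertible in $H_K$. If $\rho_n<B_n$ for some $n$, then $\Lambda$ is semisimple, and it is the fixed sector of a semisimple CohFT under a finite group.
\end{thm}

\begin{proof}
Put $\Delta=(\be^{-1}\otimes\phi_1)*\eta^{-1}\in A_2$. Multiplying its two factors gives the unit. By the Frobenius property, multiplication by $\Delta$ on $\bV^{\otimes2}$ is the composition of the product, multiplication by $\be^{-1}$, and the coproduct. Hence $\Delta$ is an idempotent. Since the coproduct is cocommutative, we also have $\sigma\circ(\Delta*)=\Delta*$ for the transposition $\sigma$.

Let $\Delta_{ab}\in A_n$ be $\Delta$ placed in the positions $a<b$, with units elsewhere. For a partition $P$ of $\{1,\ldots,n\}$, put
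\begin{equation*}
x_P=\prod_{a\sim_Pb}\Delta_{ab}\prod_{a\not\sim_Pb}(1-\Delta_{ab})\in A_n .
\end{equation*}
These are $B_n$ mutually orthogonal idempotents in a space of dimension at most $\rho_n$. So $x_P=0$ for some $P$. Let $j$ be the number of blocks of $P$. Multiplying together the factors in each block defines an algebra homomorphism $A_n\to A_j$, which sends $x_P$ to
\begin{equation*}
y=\prod_{1\leq a<b\leq j}(1-\Delta_{ab}).
\end{equation*}
Thus $y=0$.

Let $\Alt$ be the antisymmetrizer on $\bV^{\otimes j}$. The transposition $(a\,b)$ fixes the image of $\Delta_{ab}*$, so $\Alt\circ(\Delta_{ab}*)=0$. Consequently
\begin{equation*}
\Alt=\Alt\circ(y*)=0 .
\end{equation*}
The morphism $\Alt$ does not depend on $t$, and $\A_{2j}^{\ev}\to A_{2j}$ is injective. Hence $\bigwedge^j\bV=0$ already in $\cC$, and $(L_{j-1})$ holds.

Let $(V,\Omega)$ be the nondegenerate ambient CohFT given by Theorem~\ref{thm:loop}. The handle element of $V_K$ is $\be$, so $V_K$ is semisimple, and so is its subalgebra $H_K$. We conclude by Theorem~\ref{thm:finite}.
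\end{proof}

Conversely, a finite group reduction has $\rho_n\leq N^n$, which is less than $B_n$ for large $n$. The two alternatives in Theorem~\ref{thm:B} are therefore exclusive.

\section{Examples}\label{sec:example}
\subsection{Theories of rank one}
Let $H=\C\phi_1$, with $\eta(\phi_1,\phi_1)=1$.

For $m\in\C$, the classes $\Lambda_{g,n}=m^g$ form a homogeneous partial CohFT with $N=m$ and central invariant $\frac m{24}$. Vertices of positive homological degree vanish in $\A_n$. Every other diagram is determined, up to a scalar, by the partition of its ends into connected components. So $\rho_n\leq B_n$. There are three cases, which agree with the results of \cite{KOK} on topological theories.
\begin{enumerate}[label=$\arabic*.$]
\item If $m$ is a positive integer, $\Lambda$ is the $\mathfrak S_m$-reduction of the Frobenius algebra $\C^m$ whose primitive idempotents have square length $\frac1m$.
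\item If $m\notin\mathbb Z_{\geq0}$, there is no ambient CohFT, since its rank would be $m$. Theorem~\ref{thm:gap} gives $\rho_n=B_n$ for all $n$. So the bound in that theorem is sharp.
\item If $m=0$, there is again no ambient CohFT. However, the exterior algebra on two odd generators, with $\int1=\int\theta_1\theta_2=1$, has zero handle element and is an ambient super CohFT. So $\rho_n\leq4^n$, and the invertibility of $\be$ cannot be dropped from Theorem~\ref{thm:gap}.
\end{enumerate}

Next let $D_{irr}$ be the class of the divisor of curves with a nonseparating node. The classes $\Lambda_{g,n}=\exp D_{irr}$ form a partial CohFT with $N=1$. Its DR hierarchy is the KdV hierarchy, because $\lambda_gD_{irr}=0$. An ambient CohFT would have rank one, and would be $\Lambda$ itself. But $\xi_{loop}^*D_{irr}=D_{irr}-\psi_1-\psi_2$ on $\M_{1,2}$, so $(C4)$ fails. Thus being a reduction is not a property of the DR hierarchy alone.

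\subsection{The BCFG theories}
In \cite{LRZ}, the partial CohFTs of types $B_n$, $C_n$, $F_4$ and $G_2$ are defined as fixed sectors of the theories of types $D_{n+1}$, $A_{2n-1}$, $E_6$ and $D_4$. By Theorem~\ref{thm:loop}, the first higher loop axioms that they satisfy are $(L_1)$, $(L_{n-1})$, $(L_2)$ and $(L_2)$ respectively. For instance, in type $B_n$ the gluing loops axiom is replaced by
\begin{equation*}
\delta_{p_0q_0}\delta_{p_1q_1}\Lambda=\delta_{p_0q_1}\delta_{p_1q_0}\Lambda .
\end{equation*}
These theories are semisimple. By Theorem~\ref{thm:finite}, the corresponding ADE theory is the only CohFT containing each of them.

\subsection{The reductions of the Gromov--Witten theory of $\mathbb P^1_{2,2,2,2}$}
Specialize the Novikov variable to a small nonzero number. In \cite{LZZ}, this CohFT of rank $6$ is reduced by $\mathfrak S_4$ and by $\mathbb Z_2\times\mathbb Z_2$ to two semisimple partial CohFTs of rank $3$. Both satisfy $(L_3)$ but not $(L_2)$. By Theorem~\ref{thm:finite}, each of them determines the whole Gromov--Witten theory, including the three discarded states.

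The central invariants found in \cite{LZZ} are $\{\frac16,\frac1{24},\frac1{24}\}$ and $\{\frac1{12},\frac1{12},\frac1{12}\}$. By Lemma~\ref{lem:central} and Theorem~\ref{thm:finite}, they record the decompositions $6=4+1+1$ and $6=2+2+2$ of the set of idempotents into orbits. The group recovered from $\Lambda$ is the full pointwise stabilizer of $H$. In the second case it is larger than $\mathbb Z_2\times\mathbb Z_2$, since it also contains the transposition of the two twisted sectors that do not occur in $H$.

\end{document}
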